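\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\di}{\operatorname{div}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\br}{\bar{\rho}}
\newcommand{\ud}{\dot{u}}
\newcommand{\va}{\varepsilon}
\allowdisplaybreaks

\begin{document}
\title{\bf Global strong solutions to 3D compressible Navier-Stokes equations without heat conduction, with large initial energy and vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Cauchy problem in $\R^3$ for a polytropic gas with constant viscosities, viscous heating and no heat conduction, when the far field is vacuum. Only local solutions, blow-up theorems and blow-up criteria seem to have been available for this problem. We prove that a unique strong solution exists for all time if $(\gamma-1)\mu/(2\mu+\lambda)$ and a quantity measuring inertia against viscosity are suitably small. In particular, regular decaying data of any size with positive pressure generate a global solution when $\gamma$ is near $1$ and the viscosity is large. No symmetry is assumed, and compactly supported data are allowed under a nondegeneracy condition. We also obtain the sharp decay rates of the pressure, and global solutions whose entropy is bounded in space. The proof starts from the observation of Hou-Peng-Zhu that $(\gamma-1)E_0$, rather than the energy $E_0$, controls the pressure. It adds two facts: along particle paths the strain is on average only the square root of its logarithmic bound, and viscous heating drives every particle into a regime where pressure oscillations are damped.
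\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns a viscous polytropic gas in $\R^3$ that does not conduct heat. Its motion is governed by
\begin{equation}\label{NS}
\begin{cases}
\rho_t+\di(\rho u)=0,\\
(\rho u)_t+\di(\rho u\otimes u)+\nabla P=\mu\Delta u+(\mu+\lambda)\nabla\di u,\\
P_t+u\cdot\nabla P+\gamma P\di u=(\gamma-1)\big(2\mu|\DD u|^2+\lambda(\di u)^2\big),
\end{cases}
\end{equation}
together with the initial and far-field conditions
\begin{equation}\label{IC}
(\rho,u,P)|_{t=0}=(\rho_0,u_0,P_0),\qquad (\rho,u,P)(x,t)\to(0,0,0)\ \text{ as }|x|\to\infty .
\end{equation}
The unknowns are the density $\rho$, the velocity $u$ and the pressure $P$. The matrix $\DD u$ is the symmetric part of $\nabla u$, $\gamma>1$ is the adiabatic exponent, and the viscosities are constants with
\begin{equation}\label{visc}
\mu>0,\qquad 2\mu+3\lambda\ge0 .
\end{equation}
Wherever $\rho>0$, the last equation in \eqref{NS} is the usual equation for the temperature $\theta=P/\rho$ with zero heat conductivity.

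The global theory of the neighboring models is well developed. Matsumura and Nishida \cite{MN} treated small perturbations of a non-vacuum state. For isentropic flow, Hoff \cite{Hoff} allowed discontinuous data of small energy, and large weak solutions were constructed by Lions \cite{Lions} and Feireisl-Novotn\'y-Petzeltov\'a \cite{FNP}. Huang-Li-Xin \cite{HLX} obtained global classical solutions with vacuum and small energy. Hou-Peng-Zhu \cite{HPZ} then showed that, with vacuum at infinity, it is enough for $(\gamma-1)^{1/3}E_0/\mu$ to be small, so that the energy $E_0$ may be large. This is a result of the type found by Nishida and Smoller \cite{NS} for the Euler equations. When the heat conductivity is positive, global solutions with vacuum are due to Huang-Li \cite{HL}, Wen-Zhu \cite{WZ} and Li \cite{Li}; see \cite{FSW,XZ} for recent progress. These last works rely on the parabolic character of the temperature equation.

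Much less is known for \eqref{NS}. Global solutions exist near a non-vacuum equilibrium (Liu-Zeng \cite{LZ} in one dimension, Duan-Ma \cite{DM} in three). With vacuum, Cho and Kim \cite{CK} constructed local strong solutions, and the results on their lifespan are negative or conditional. Xin \cite{Xin} proved that smooth solutions with compactly supported density break down in finite time. Xin and Yan \cite{XY} showed that, if $2\mu+3\lambda>0$, every classical solution $(\rho,u,\theta)$ with an isolated mass group breaks down, however small the data are. Rozanova \cite{Roz} obtained a related result for rapidly decreasing solutions. Blow-up criteria were given by Huang-Xin \cite{HX} and, in two dimensions, by Zhong \cite{Zhong}. The question whether the solutions of Cho and Kim can be global is recorded as open in \cite{HX}.

The closest positive result is that of Li and Xin \cite{LX}. They proved global existence with far-field vacuum, and boundedness of the entropy, in one dimension, and left the multi-dimensional case open. In one dimension the velocity gradient is a local function of the pressure and the effective viscous flux. In three dimensions it contains a singular integral of the pressure, and the square of that integral heats the gas. We show here that the idea of \cite{HPZ}, to use $\gamma-1$ in place of the energy as the small quantity, can overcome this obstacle. To our knowledge, this gives the first global existence theorem for strong solutions of \eqref{NS} with vacuum in $\R^3$.

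\medskip
\noindent{\bf Notations:}

\smallskip
(i) $\int f=\int_{\R^3}f$ and $\jp{x}=(1+|x|^2)^{1/2}$. Matrices carry the Frobenius norm.

(ii) $L^q$, $W^{k,q}$ and $H^k$ are the usual spaces on $\R^3$, and
\[
D_0^1=\{u\in L^6:\nabla u\in L^2\},\qquad D^{2,q}=\{u\in L^1_{\rm loc}:\nabla^2u\in L^q\},\qquad D^2=D^{2,2}.
\]

(iii) $[f]_a=\sup\{|f(y)-f(y')|/|y-y'|^a:\ 0<|y-y'|\le1\}$.

(iv) $\nu=2\mu+\lambda$, $\ \beta=2\mu(\gamma-1)/\nu$ and $\gamma_*=1+\frac23\beta$.

(v) $\cL=\mu\Delta+(\mu+\lambda)\nabla\di$, $\ Q=2\mu|\DD u|^2+\lambda(\di u)^2$, and $\DD^0u$ is the trace-free part of $\DD u$.

(vi) $G=\nu\di u-P$, $\ \dot f=f_t+u\cdot\nabla f$, and $X(\xi,t)$ is the particle path starting from $\xi$.

(vii) $E_0=\int\big(\frac12\rho_0|u_0|^2+\frac{1}{\gamma-1}P_0\big)$.

\medskip
Our first result is global existence.

\begin{theorem}\label{th1}
Let $1<\gamma\le2$, $M\ge1$ and $\br>0$. Suppose that
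\begin{gather}
\rho_0\in L^1\cap H^1\cap W^{1,4},\qquad u_0\in D_0^1\cap D^2,\qquad P_0\in C^1,\label{data1}\\
0\le\rho_0\le\br\jp{x}^{-3},\qquad P_0\ge0,\qquad P_0+|\nabla P_0|\le M\jp{x}^{-4},\label{data2}
\end{gather}
that the compatibility condition
\begin{equation}\label{comp}
\cL u_0-\nabla P_0=\sqrt{\rho_0}\,g
\end{equation}
holds with $g\in L^2$, and that
\begin{equation}\label{nondeg}
\text{the matrix }\nabla^2\Delta^{-1}P_0(x)\text{ is nonzero for every }x\in\R^3
\end{equation}
(this is automatic if $P_0>0$). There are $\va_1>0$, depending only on $M$ and $P_0$, and $\va_2>0$, depending only on $M$, $P_0$ and $\mu/\nu$, with the following property. If
\begin{equation}\label{small}
\beta\le\va_1,\qquad
\cE\triangleq\frac{\br}{\nu^2}+\Big(\gamma-1+\frac{\br}{\nu^2}\Big)\frac{\br^2\|g\|_{L^2}^2}{\nu^2}\le\va_2,
\end{equation}
then \eqref{NS}-\eqref{IC} has a unique solution on $\R^3\times[0,\infty)$ such that, for every $T<\infty$,
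\begin{equation}\label{class}
\begin{cases}
\rho,P\ge0,\qquad \rho,P\in C([0,T];L^1\cap H^1\cap W^{1,4}),\\
u\in C([0,T];D_0^1\cap D^2)\cap L^2(0,T;D^{2,4}),\\
u_t\in L^2(0,T;D_0^1),\qquad \sqrt\rho\,u_t\in L^\infty(0,T;L^2).
\end{cases}
\end{equation}
\end{theorem}

Let us describe the proof, taking $\nu=1$. As in \cite{HPZ}, the starting point is the bound $\int P\le(\gamma-1)E_0$, which stays finite as $\gamma\to1$ although $E_0\to\infty$. Combined with Hoff's estimate for $\ud$, it shows that $u-\nabla\Delta^{-1}P$ is small after integration in time. In the isentropic case an ordinary differential equation along particle paths then bounds the density, and the proof is essentially complete. Here that equation reads, up to small terms,
\begin{equation}\label{model}
\dot P=-\gamma_*P^2+\beta\,\big|\nabla^2\Delta^{-1}P-\tfrac13PI\big|^2 .
\end{equation}
The two terms have the same homogeneity, so a small amplitude does not help. Moreover $\nabla^2\Delta^{-1}$ is unbounded on $L^\infty$, so a H\"older norm of $P$ must be controlled for all time. The usual logarithmic inequality allows this norm to grow, and the heating could then overtake the damping however small $\beta$ is. We work in the variables $\tau=\log(1+t)$, $y=(1+t)^{-1/3}x$, $p=(1+t)P$, and use two new observations.

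$\bullet$ Let $S$ be the trace-free part of $\nabla^2\Delta^{-1}p$. If $p$ is regular below the scale $e^{-K}$, the pointwise bound is $|S|\le CK$. Along every particle path, however,
\[
\int_\sigma^\tau|S|^2\le CK(1+\tau-\sigma)\qquad\text{(see Lemmas \ref{le:key} and \ref{le:flow})}.
\]
The reason is that $2\pi|S|^2$ is the principal part of the material derivative of a potential of $p$ of size $K$. So the flow hardly affects H\"older quotients of exponent $a\ll K^{-1/2}$, while an exponent $a\gg K^{-1}$ suffices to recover regularity below the scale $e^{-K}$.

$\bullet$ Oscillations of $p$ are amplified where $p$ is small and damped where $p>\frac12$. The heating gives each particle a pressure at least $c\beta$, and the particle then reaches $p\ge\frac23$ within a time $O(\log\frac1\beta)$ (see Lemma \ref{le:lower}). The total amplification is therefore a power of $1/\beta$. Hence $K$ is a power of $\log\frac1\beta$, and the heating $\beta K^2$ stays small forever.

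\medskip
The second result describes these solutions for large time.

\begin{theorem}\label{th2}
The solution of Theorem \ref{th1} conserves the total energy. There is a constant $C$, depending on the data and on $\mu,\lambda,\gamma$, such that for $t\ge0$ and $1\le q\le\infty$,
\begin{gather}
C^{-1}(1+t)^{-1+\frac1q}\le\|P\|_{L^q}\le C(1+t)^{-1+\frac1q},\label{dec1}\\
\int\rho|u|^2\le C(1+t)^{-1},\qquad
\|\nabla u-\nu^{-1}\nabla^2\Delta^{-1}P\|_{H^1}\le C(1+t)^{-\frac32},\label{dec2}\\
\|\rho\|_{L^\infty}\le C(1+t)^{-1/\gamma_*},\qquad
\liminf_{t\to\infty}\,tP(X(\xi,t),t)\ge\frac{\nu}{\gamma_*}\quad\text{for all }\xi\in\R^3.\label{dec3}
\end{gather}
If moreover $\rho_0^\gamma\ge c\jp{x}^{-4}$ and $P_0\ge c\rho_0^\gamma$ for some $c>0$, then the entropy satisfies
\begin{equation}\label{entropy}
\log c\le\log(P/\rho^\gamma)\le C\log(2+t)\qquad\text{on }\R^3\times[0,\infty).
\end{equation}
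\end{theorem}

\begin{remark}
The data need not be small. Fix $\lambda/\mu$, and fix data satisfying \eqref{data1} and \eqref{data2} with $\rho_0,P_0>0$ and $\rho_0^{-1/2}(|\nabla^2u_0|+|\nabla P_0|)\in L^2$. Then $\|g\|_{L^2}\le C(1+\nu)$, so $\cE\le C(\gamma-1+\nu^{-2})$ for $\nu\ge1$. Thus \eqref{small} holds whenever $1<\gamma\le\gamma_0$ and $\mu\ge\mu_0$, for suitable $\gamma_0$ and $\mu_0$. For fixed viscosities, the second condition in \eqref{small} is met after multiplying $\rho_0$ by a small constant. The first condition also holds for any given $\gamma\in(1,2]$ if $\lambda/\mu$ is large.
\end{remark}

\begin{remark}
If $\rho_0>0$ everywhere, then $\rho>0$ for all time, and $(\rho,u,\theta)$ solves the system in its temperature form. For $\gamma<\frac43$, the choice $\rho_0=\br\jp{x}^{-4/\gamma}$, $P_0=\jp{x}^{-4}$, $u_0\in C_c^\infty$ satisfies all the structural assumptions of both theorems. Under \eqref{small}, this gives a three-dimensional counterpart of the entropy-bounded solutions of \cite{LX}.
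\end{remark}

\begin{remark}
Condition \eqref{nondeg} holds for every radial $P_0\ge0$ with $P_0(0)>0$, since the tangential eigenvalue of the matrix is $(4\pi|x|^3)^{-1}\int_{|x'|<|x|}P_0$. So $\rho_0$ and $P_0$ may both have compact support. This does not conflict with \cite{Xin,XY}. There the temperature or the entropy is a regular unknown, which forces $P=0$ on the vacuum set. By \eqref{dec3}, our pressure becomes positive at every vacuum particle. For such data it is only the quotient $P/\rho$ that breaks down, while $(\rho,u,P)$ remains a strong solution.
\end{remark}

\begin{remark}
Several tools are borrowed. The estimate for $\ud$ is due to Hoff \cite{Hoff} and was used for \eqref{NS} in \cite{HX}. The splitting of $u$ follows \cite{SWZ}. Without inertia and heating, the pressure equation is the repulsive Newtonian aggregation equation, and our similarity variables are those used for it by Bertozzi-Laurent-L\'eger \cite{BLL}. The expansion \eqref{zyg} is in the spirit of Kiselev-\v Sver\'ak \cite{KS}, and extracting a sign from a nonlocal transport term with a singular weight recalls C\'ordoba-C\'ordoba-Fontelos \cite{CCF}. For isentropic flow, the bound $\|P\|_{L^\infty}\le C(1+t)^{-1}$ was proved by Wu-Zhong \cite{WuZ}.
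\end{remark}

\begin{remark}
Our proof needs both conditions in \eqref{small}. It does not decide whether strong solutions stay regular when $\beta$ is not small, or whether \eqref{nondeg} can be dropped.
\end{remark}

Section 2 contains the local theory and the estimates for the Newtonian potential. Theorems \ref{th1} and \ref{th2} are proved in Sections 3 and 4.

\section{Preliminaries}

Replacing $(\rho,u,P)(x,t)$ by $(\nu^{-2}\rho,\nu u,P)(x,\nu t)$ changes $(\mu,\lambda,\br,g)$ into $(\mu/\nu,\lambda/\nu,\br/\nu^2,\nu g)$ and preserves $P_0$, $\beta$ and $\cE$. From now on we therefore take
\[
\nu=1,\qquad 0<\mu\le\tfrac34,\qquad \cE=\br+(\gamma-1+\br)\br^2\|g\|_{L^2}^2 .
\]
We first recall the local existence theorem of Cho and Kim; see also \cite[Lemma 2.1]{HX}.

\begin{lemma}[\cite{CK}]\label{le:local}
Let $\rho_0,P_0\ge0$ belong to $L^1\cap H^1\cap W^{1,4}$, let $u_0\in D_0^1\cap D^2$, and let \eqref{comp} hold with $g\in L^2$. Then \eqref{NS}-\eqref{IC} has a unique solution in the class \eqref{class} for some $T>0$. This $T$ is bounded below in terms of $\mu,\lambda,\gamma$ and an upper bound for these norms of $\rho_0,P_0,u_0$ and $g$.
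\end{lemma}

In the class \eqref{class}, $u$ is bounded and $\nabla u\in L^2(0,T;W^{1,4})$. Hence $X(\cdot,t)$ is a $C^1$ diffeomorphism, bi-Lipschitz uniformly on $[0,T]$, and the equations for $\rho$ and $P$ can be integrated along every path. We write
\[
Y(t)=\int\rho|\ud|^2 .
\]

\begin{lemma}\label{le:energy}
A solution in the class \eqref{class} satisfies
\begin{equation}\label{energy}
\int P+\frac{\gamma-1}{2}\int\rho|u|^2=(\gamma-1)E_0 .
\end{equation}
The function $Y$ is absolutely continuous, $Y(0)\le\|g\|_{L^2}^2$, and, with an absolute constant $C$,
\begin{equation}\label{hoff}
Y'+\mu\|\nabla\ud\|_{L^2}^2\le C\mu^{-1}\big(\|\nabla u\|_{L^4}^4+\|P\|_{L^4}^4\big).
\end{equation}
At each time $t$, condition \eqref{comp} holds with a function $g(t)$ such that $\|g(t)\|_{L^2}^2=Y(t)$.
\end{lemma}

\begin{proof}
Testing the momentum equation with $u$ gives $\frac{d}{dt}\frac12\int\rho|u|^2=-\int(Q-P\di u)$. The pressure equation gives $\frac{d}{dt}\int P=(\gamma-1)\int(Q-P\di u)$. This proves \eqref{energy}.

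Next, $\rho\ud=\di\mathbb T$ with $\mathbb T=2\mu\DD u+(\lambda\di u-P)I$. In the sense of distributions,
\[
\partial_t\partial_j\mathbb T_{ij}+\partial_k(u_k\partial_j\mathbb T_{ij})
=\partial_j\big(\dot{\mathbb T}_{ij}+\mathbb T_{ij}\di u-\mathbb T_{ik}\partial_ku_j\big).
\]
The material derivative of $\partial_ju_i$ is $\partial_j\ud_i-\partial_ju_k\partial_ku_i$, and $|\dot P|\le C(P^2+|\nabla u|^2)$. Therefore
\begin{equation}\label{udot}
(\rho\ud)_t+\partial_k(u_k\rho\ud)=\cL\ud+\di\mathbb F,\qquad|\mathbb F|\le C(|\nabla u|^2+P^2).
\end{equation}
The function $U=\ud\circ X$ lies in $L^2(0,T;D_0^1)$, and \eqref{udot} in Lagrangian coordinates shows that $(\rho_0U)_t$ lies in the dual space. Since $\rho_0\in L^{3/2}$, mollification in time gives $\sqrt{\rho_0}\,U\in C([0,T];L^2)$ and justifies testing \eqref{udot} with $\ud$. As $\mu+\lambda>0$, we obtain
\[
\tfrac12Y'+\mu\|\nabla\ud\|_{L^2}^2\le\|\mathbb F\|_{L^2}\|\nabla\ud\|_{L^2},
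\]
which implies \eqref{hoff}. Finally $\cL u-\nabla P\in C([0,T];L^2)$, so the identity $\cL u-\nabla P=\sqrt\rho\,(\sqrt\rho\,\ud)$ holds for every $t$. This gives the remaining assertions.
\end{proof}

Now let $p\ge0$ be bounded, integrable and H\"older continuous on $\R^3$. Put
\[
v=\nabla\Delta^{-1}p=\frac{y}{4\pi|y|^3}*p,\qquad
k(y)=\frac{1}{4\pi|y|^3}\Big(I-3\frac{y\otimes y}{|y|^2}\Big),
\]
\[
S_r(y)=\int_{|y-y'|>r}k(y-y')p(y')\,dy',\qquad S=\lim_{r\to0}S_r .
\]
Then $\nabla v=S+\frac13pI$ and $\|v\|_{L^\infty}\le C(\|p\|_{L^1}+\|p\|_{L^\infty})$. The kernel $k$ is trace-free and has mean zero on spheres. We fix a smooth radial function $0\le\vartheta\le1$ with $\vartheta=1$ for $|y|\le1$ and $\vartheta=0$ for $|y|\ge2$. In the next two lemmas $C$ is absolute. The first is a local form of the classical H\"older estimate.

\begin{lemma}\label{le:holder}
Let $0<a\le\frac12$, $0<r=|y-y'|\le1$ and $p\le\Lambda_0\jp{\cdot}^{-4}$. Suppose that
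$|p(y'')-p(y_0)|\le\Lambda|y''-y_0|^a$ for $y_0\in\{y,y'\}$ and $|y''-y_0|\le3$. Then
\[
|S(y)-S(y')|\le Ca^{-1}\Lambda r^a+C\Lambda_0\jp{y}^{-4}r .
\]
\end{lemma}

\begin{proof}
Write $k=k_1+k_2+k_3$ with $k_1=k\,\vartheta(\cdot/r)$ and $k_3=k(1-\vartheta)$. Each piece has mean zero on spheres. At both $y$ and $y'$ we have $|k_1*p|\le C\Lambda\int_0^{2r}s^{a-1}ds\le Ca^{-1}\Lambda r^a$. The kernel $k_2$ is supported in the ball of radius $2$, and $|\nabla k_2|\le C(r+|\cdot|)^{-4}$. Subtracting the constant $p(y)$ from $p$, we get
\[
|k_2*p(y)-k_2*p(y')|\le C\Lambda r\int_0^3(r+s)^{-4}s^{2+a}ds\le C\Lambda r^a .
\]
Finally, $|\nabla k_3*p|\le C\Lambda_0\,\jp{\cdot}^{-4}*\jp{\cdot}^{-4}\le C\Lambda_0\jp{\cdot}^{-4}$.
\end{proof}

The second lemma is the source of the square-root gain.

\begin{lemma}\label{le:key}
For $\epsilon>0$ let $\psi(y)=\min\{\epsilon^{-3},|y|^{-3}\}$. Then, for every $y$,
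\begin{equation}\label{key}
\Big|\int\nabla\psi(y-y')\cdot\big(v(y)-v(y')\big)p(y')\,dy'-2\pi|S_\epsilon(y)|^2\Big|
\le C\|p\|_{L^\infty}\,\psi*p(y).
\end{equation}
\end{lemma}

\begin{proof}
Let $r=|y-y'|$ and $n=(y-y')/r$. We claim that
\begin{equation}\label{zyg}
|v(y)-v(y')-rS_r(y)n|\le C\|p\|_{L^\infty}r .
\end{equation}
In the integrals defining $v(y)$ and $v(y')$, the ball $|y''-y|\le2r$ contributes at most $C\|p\|_{L^\infty}r$. Outside this ball, the difference of the two kernels is $k(y-y'')(y-y')+O(r^2|y-y''|^{-4})$, which contributes $rS_{2r}(y)n+O(\|p\|_{L^\infty}r)$. Since $|S_{2r}-S_r|\le C\|p\|_{L^\infty}$, the claim follows.

We have $\nabla\psi(y-y')=-3r^{-4}n$ for $r>\epsilon$, and $\nabla\psi(y-y')=0$ for $r<\epsilon$. By \eqref{zyg}, up to an error bounded by the right side of \eqref{key}, the integral in \eqref{key} equals
\begin{align*}
-3\int_{r>\epsilon}\frac{n\cdot S_r(y)n}{r^3}\,p(y')\,dy'
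&=4\pi\int_{r>\epsilon}S_r(y):k(y-y')\,p(y')\,dy'\\
&=-4\pi\int_\epsilon^\infty S_r(y):\partial_rS_r(y)\,dr=2\pi|S_\epsilon(y)|^2 .
\end{align*}
The first equality uses that $S_r$ is trace-free, and the last that $S_r\to0$ as $r\to\infty$.
\end{proof}

\section{The proof of Theorem 1.1}

Let $(\rho,u,P)$ be a solution in the class \eqref{class} on $[0,T]$, with data satisfying \eqref{data1}-\eqref{nondeg}. Put $w=u-\nabla\Delta^{-1}P\in D_0^1$, so that
\begin{equation}\label{lame}
\cL w=\rho\ud,\qquad\di w=G .
\end{equation}
We pass to the variables
\[
\tau=\log(1+t),\quad y=e^{-\tau/3}x,\quad p=e^\tau P,\quad z=e^{2\tau/3}w,\quad F=\di_yz=e^\tau G,
\]
and write $\tau_T=\log(1+T)$. Note that $\int p\,dy=\int P\,dx$. Let $v$, $S$ and $S_r$ be associated with $p(\cdot,\tau)$ as in Section 2. In the new variables the particles move with the velocity
\[
V=v+z-\tfrac13y,\qquad\text{and we set}\quad D_\tau=\partial_\tau+V\cdot\nabla_y .
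\]
Let $b=(\gamma-1)(1-\frac43\mu)\in[0,1]$. Then $\gamma-b=\gamma_*$, $\beta+b\le2(\gamma-1)$, and
$(\gamma-1)Q=\beta|\DD^0u|^2+b(P+G)^2$. The pressure equation becomes
\begin{equation}\label{peq}
D_\tau p=p-\gamma_*p^2+(2b-\gamma)Fp+h,\qquad h=\beta|S+\DD^0z|^2+bF^2\ge0 .
\end{equation}
Since $\di V=p+F-1$, this is equivalent to
\begin{equation}\label{pcons}
\partial_\tau p+\di(pV)=f,\qquad f=-\tfrac23\beta p^2+(2b-\gamma+1)Fp+h .
\end{equation}
Suppose that a kernel $\psi$ is bounded, Lipschitz and $C^1$ away from a sphere, and that $\jp{y}|\nabla\psi|$ is bounded. Writing $\psi*p$ in Lagrangian coordinates and using \eqref{pcons}, we find along every path
\begin{equation}\label{conv}
D_\tau(\psi*p)(y)=\int\nabla\psi(y-y')\cdot\big(V(y)-V(y')\big)p(y')\,dy'+\psi*f(y).
\end{equation}
If $\xi$ is the initial position of the particle located at $(y,\tau)$, we put
\[
\eta(y,\tau)=\jp{\xi}e^{-\tau/3},\qquad\text{so that}\quad D_\tau\eta=-\tfrac13\eta .
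\]

We shall choose $\ell_0\ge3$ large, then $\delta,\va_1\in(0,\frac14)$ small, and last $\va_2\in(0,1)$ small. Constants are denoted as follows:
\begin{itemize}
\item $C$, $c$, $C_0$, $C_1$ depend only on $M$;
\item $C_\mu$ depends only on $M$ and $\mu$;
\item $C_*$, $c_*$ depend only on $M$, $P_0$ and $\ell_0$.
\end{itemize}
None of them depends on $T$, $\gamma$, $\beta$, $\delta$, $\br$ or $g$. The requirements on $\ell_0$ will involve only constants of the first kind, and $C_\mu$ will enter only the requirements on $\va_2$. Define
\[
\ell=\ell(\tau)=\ell_0+\min\{\tau,\,2\log(1/\beta)\},
\]
and take $\va_1$ so small that $0<\beta\le\va_1$ implies
\begin{equation}\label{betal}
\beta\,\ell(\tau)^6\le\beta^{1/2}\qquad\text{for all }\tau\ge0 .
\end{equation}
The quantities to be controlled are
\begin{equation}\label{A}
\begin{cases}
\displaystyle A_1(T)=\int_0^T\|G\|_{L^\infty}dt,\\[3mm]
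\displaystyle A_2(T)=\sup_{0\le\tau\le\tau_T}\|p(\tau)\|_{L^\infty},\\[3mm]
\displaystyle A_3(T)=\sup_{0\le\tau\le\tau_T}e^{-2\ell(\tau)}\,[p(\tau)]_{\ell(\tau)^{-2}} .
\end{cases}
\end{equation}
Theorem \ref{th1} rests on the next statement.

\begin{proposition}\label{prop}
The parameters $\ell_0$, $\va_1$ and $\va_2$ can be chosen, with the dependence stated in Theorem \ref{th1}, so that the following holds. If \eqref{small} is satisfied and
\begin{equation}\label{apriori}
A_1(T)\le2,\qquad A_2(T)\le6M,\qquad A_3(T)\le2,
\end{equation}
then
\begin{equation}\label{improved}
A_1(T)\le1,\qquad A_2(T)\le3M,\qquad A_3(T)\le1 .
\end{equation}
\end{proposition}

\begin{proof}
The three bounds are established in Lemmas \ref{le:z}, \ref{le:upper} and \ref{le:osc} below. In each lemma it is understood that the parameters are restricted in the order described above.
\end{proof}

We begin with the estimates that take the place of small energy.

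\begin{lemma}\label{le:basic}
Assume \eqref{small} and \eqref{apriori}. Then, on $[0,T]$,
\begin{gather}
\rho(X(\xi,t),t)\le e^2\rho_0(\xi),\qquad\|\rho\|_{L^q}\le C\br\quad(\tfrac65\le q\le\infty),\label{rho}\\
\tfrac12\int P_0\le\int P\le(\gamma-1)E_0\le C,\label{mass}\\
Y'+\tfrac\mu2\|\nabla\ud\|_{L^2}^2\le C_\mu(1+t)^{-3},\label{Y}\\
\int_0^T(\br+t)^{3/2}\|\nabla\ud\|_{L^2}^2\,dt\le C_\mu\big(1+\br^{3/2}\|g\|_{L^2}^2\big).\label{Yw}
\end{gather}
\end{lemma}

\begin{proof}
Along a path, $\rho=\rho_0\exp(-\int_0^t(P+G))\le e^2\rho_0$. Since $\int\rho^q=\int\rho_0\,(\rho\circ X)^{q-1}$, \eqref{rho} follows from \eqref{data2}. Sobolev's inequality and the elliptic estimates for \eqref{lame} now give
\begin{gather}
Y\le C\br\|\nabla\ud\|_{L^2}^2,\qquad
\|\nabla w\|_{H^1}^2\le C_\mu\|\rho\ud\|_{L^{6/5}\cap L^2}^2\le C_\mu\br\,Y,\label{ell}\\
\int\rho|u|^2\le C\br\|\nabla u\|_{L^2}^2\le C\br\|P\|_{L^2}^2+C_\mu\br^2Y.\label{kin}
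\end{gather}
At $t=0$, \eqref{kin} shows that $(\gamma-1)E_0\le\int P_0+C_\mu\cE\le C$. With \eqref{energy}, this gives the upper bounds in \eqref{mass}. Consequently $\|P\|_{L^4}^4\le\|P\|_{L^\infty}^3\|P\|_{L^1}\le C(1+t)^{-3}$. Since $\|\nabla u\|_{L^4}\le C\|P\|_{L^4}+C\|\nabla w\|_{H^1}$, we deduce from \eqref{hoff} and \eqref{ell} that
\[
Y'+\mu\|\nabla\ud\|_{L^2}^2\le C_\mu(1+t)^{-3}+C_\mu\br^3Y\,\|\nabla\ud\|_{L^2}^2 .
\]
As long as the coefficient $C_\mu\br^3Y$ is at most $\mu/2$, \eqref{Y} holds. It gives $Y\le\|g\|_{L^2}^2+C_\mu$, and so $\br^3Y\le C_\mu\cE$. As $Y$ is continuous and $\cE$ is small, \eqref{Y} holds on all of $[0,T]$. Now \eqref{kin} yields $(\gamma-1)\int\rho|u|^2\le C_\mu\cE$. The lower bound in \eqref{mass} follows from \eqref{energy}, because $\int P_0>0$ by \eqref{nondeg}.

By \eqref{ell}, there is $t_1=C_\mu\br\in[\br,1]$ such that $\frac{3}{2t_1}Y\le\frac\mu4\|\nabla\ud\|_{L^2}^2$. Multiplying \eqref{Y} by $(t_1+t)^{3/2}$ and integrating, we obtain \eqref{Yw}.
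\end{proof}

\begin{lemma}\label{le:z}
Assume \eqref{small} and \eqref{apriori}. There is $C_0\ge1$ such that
\begin{equation}\label{eta}
\big|\,|y|-\eta(y,\tau)\big|\le C_0 .
\end{equation}
Moreover, there is a function $\chi(\tau)\ge0$ such that, for a.e.\ $\tau$ and all $|y-y'|\le1$,
\begin{gather}
|z|\le\chi,\qquad|\nabla z(y)|\le\chi\jp{y}^{-2},\qquad
|\nabla z(y)-\nabla z(y')|\le\chi\jp{y}^{-2}|y-y'|^{1/2},\label{z}\\
\int_0^{\tau_T}\big(\chi+(\gamma-1)e^{\tau/6}\chi^2\big)\,d\tau\le\delta.\label{chi}
\end{gather}
In particular, $A_1(T)\le\sqrt3\,\delta\le1$.
\end{lemma}

\begin{proof}
Put $\chi_0=\br(1+t)^{7/6}\|\nabla\ud\|_{L^2}$. We have $\int_0^\infty(1+t)^{1/3}(\br+t)^{-3/2}dt\le C\br^{-1/2}$ and $1+t\le(\br+t)/\br$. Since $d\tau=dt/(1+t)$, \eqref{Yw} gives
\begin{equation}\label{chi0}
\begin{aligned}
\Big(\int_0^{\tau_T}\chi_0\,d\tau\Big)^2&\le C_\mu\big(\br^{3/2}+\br^3\|g\|_{L^2}^2\big)\le C_\mu\cE,\\
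(\gamma-1)\int_0^{\tau_T}e^{\tau/6}\chi_0^2\,d\tau&\le C_\mu(\gamma-1)\big(\br^{1/2}+\br^2\|g\|_{L^2}^2\big)\le C_\mu\cE^{1/2}.
\end{aligned}
\end{equation}
It therefore suffices to prove \eqref{eta}, and \eqref{z} with $\chi=C_\mu\chi_0$.

By \eqref{lame}, $w=\Gamma*(\rho\ud)$, where the fundamental matrix $\Gamma$ of $\cL$ is homogeneous of degree $-1$ and smooth away from $0$. By H\"older's inequality,
\begin{equation}\label{kelvin}
\begin{gathered}
|\Gamma*\phi|+|\nabla\Gamma*\phi|\le C_\mu\|\phi\|_{L^1\cap L^6},\\
|\nabla\Gamma*\phi(x)-\nabla\Gamma*\phi(x')|\le C_\mu\|\phi\|_{L^6}|x-x'|^{1/2}.
\end{gathered}
\end{equation}
By \eqref{rho}, $\|\rho\ud\|_{L^1\cap L^6}\le C\br\|\nabla\ud\|_{L^2}$. After rescaling, this proves \eqref{z} without the factors $\jp{y}^{-2}$. In particular $\int_0^{\tau_T}\|z\|_{L^\infty}d\tau\le1$. Also $\|v\|_{L^\infty}\le C$. Along a path, $\frac{d}{d\tau}(e^{\tau/3}y)=e^{\tau/3}(v+z)$. Hence $|y-e^{-\tau/3}\xi|\le C$, which gives \eqref{eta}.

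It remains to prove \eqref{z} for $|y|\ge4C_0$. Let $x=e^{\tau/3}y$, and split $\rho\ud=\phi_1+\phi_2$, where $\phi_1$ is the restriction to the ball of center $x$ and radius $|x|/2$. By \eqref{eta}, the particles in this ball have $\jp{\xi}\ge|x|/4$. So \eqref{rho} gives $\|\phi_1\|_{L^6}\le C\br|x|^{-3}\|\nabla\ud\|_{L^2}$. Therefore, for $|x'-x|\le|x|/4$,
\begin{align*}
|\nabla w(x)|&\le C_\mu\big(|x|^{1/2}\|\phi_1\|_{L^6}+|x|^{-2}\|\phi_2\|_{L^1}\big)\le C_\mu\br\|\nabla\ud\|_{L^2}|x|^{-2},\\
|\nabla w(x)-\nabla w(x')|&\le C_\mu\big(|x-x'|^{1/2}\|\phi_1\|_{L^6}+|x-x'|\,|x|^{-3}\|\phi_2\|_{L^1}\big)\\
&\le C_\mu\br\|\nabla\ud\|_{L^2}|x|^{-2}|x-x'|^{1/2}.
\end{align*}
Since $|x|\ge|y|$, and since $|y-y'|\le1$ implies $|x-x'|\le|x|/4$, \eqref{z} follows.
\end{proof}

From now on the momentum equation enters the proof of Proposition \ref{prop} only through \eqref{mass} and Lemma \ref{le:z}. Integrating factors of the form $\exp(C\int\chi)$ are at most $e^{C\delta}$.

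\begin{lemma}\label{le:upper}
Assume \eqref{small} and \eqref{apriori}. Then $A_2(T)\le3M$, and
\begin{gather}
p\le C\big(e^{-\tau/6}+\beta^{1/2}\big)\eta^{-4},\label{tail}\\
p\le C\jp{y}^{-4},\qquad|S|\le C\ell^3\jp{y}^{-3},\qquad
h\le C\big(\beta^{1/2}+(\gamma-1)\chi^2\big)\jp{y}^{-4}.\label{pSh}
\end{gather}
\end{lemma}

\begin{proof}
Let $R_y=\max\{1,|y|/2\}$, and let $B=B(y,\tau)\le6M$ be the supremum of $p$ on the ball of center $y$ and radius $R_y$. By the cancellation of $k$ and the bound on $A_3$,
\[
|S-S_1|(y)\le C\int_0^1\min\{B,\,2e^{2\ell}r^{1/\ell^2}\}\frac{dr}{r}
\le C\ell^2B(\ell+|\log B|)\le C\ell^3B^{7/8}.
\]
By H\"older's inequality, $|S_1-S_{R_y}|(y)\le\|k\|_{L^{8/7}(|\cdot|>1)}(B^7\|p\|_{L^1})^{1/8}$. Using \eqref{mass}, we arrive at
\begin{equation}\label{Sloc}
|S(y)-S_{R_y}(y)|\le C\ell^3B^{7/8},\qquad|S_{R_y}(y)|\le C\jp{y}^{-3}.
\end{equation}

For $\iota>0$ let $\omega_\iota=\eta^{-4}+\iota e^{4\tau/3}$, so that $D_\tau\omega_\iota=\frac43\omega_\iota$. Let $N_\iota<\infty$ be the supremum of $p/\omega_\iota$ on $\R^3\times[0,\tau_T]$. By \eqref{eta}, $\jp{y}^{-4}\le C\omega_\iota$. If $|y|\ge4C_0$ and $|y'-y|\le R_y$, then
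\begin{equation}\label{etaball}
\eta(y')\ge|y|/4\ge\eta(y)/5 .
\end{equation}
If $|y|\le4C_0$, then $\omega_\iota\ge c$. In both cases $B\le C(1+N_\iota)\omega_\iota$. Since $B^{7/4}\le CB$, \eqref{Sloc} gives $|S|^2\le C\ell^6(1+N_\iota)\omega_\iota$. By \eqref{peq}, \eqref{betal} and \eqref{z},
\[
D_\tau\frac{p}{\omega_\iota}\le\Big(-\frac13+C\chi\Big)\frac{p}{\omega_\iota}
+C\beta^{1/2}(1+N_\iota)+C(\gamma-1)\chi^2 .
\]
Initially $p/\omega_\iota\le M$. Integrating and using \eqref{chi}, we get
\[
p/\omega_\iota\le Ce^{-\tau/6}+C\beta^{1/2}(1+N_\iota).
\]
For small $\beta$ this implies $N_\iota\le C$, and letting $\iota\to0$ gives \eqref{tail}. The bounds \eqref{pSh} now follow in turn from \eqref{eta} and $p\le6M$, from \eqref{Sloc}, and from \eqref{betal} and \eqref{z}.

Finally $p-\gamma_*p^2\le1-p$, so $D_\tau p\le(-1+C\chi)p+1+h$. Hence
\[
p\le e^{C\delta}\big(M+1+C\beta^{1/2}+C\delta\big)\le3M. \qedhere
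\]
\end{proof}

The next lemma controls the distortion of the flow.

\begin{lemma}\label{le:flow}
Assume \eqref{small} and \eqref{apriori}. Let $0\le\sigma\le\tau\le\bar\tau\le\tau_T$, $\bar\ell=\ell(\bar\tau)$ and $a=\bar\ell^{-2}$. Along every path,
\begin{equation}\label{sqrt}
\int_\sigma^\tau|S|^2\le C\bar\ell^3(1+\tau-\sigma).
\end{equation}
The distance $r(\cdot)$ between any two paths satisfies
\begin{equation}\label{dist}
r(\sigma)^a\le2e^{(\tau-\sigma)/6}\,r(\tau)^a .
\end{equation}
\end{lemma}

\begin{proof}
Take $\epsilon=\exp(-3\bar\ell^3)$. Up to time $\bar\tau$ we have $\ell\le\bar\ell$, so the bound on $A_3$ gives
\begin{equation}\label{trunc}
|S-S_\epsilon|\le C\ell^2e^{2\ell}\epsilon^{1/\ell^2}\le C\ell^2e^{-\ell}\le C .
\end{equation}
Let $\psi$ be as in Lemma \ref{le:key}, and put $\Psi=\psi*p$. Then
\[
0\le\Psi\le C\|p\|_{L^\infty}\big(1+\log(1/\epsilon)\big)+\|p\|_{L^1}\le C\bar\ell^3 .
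\]
We apply \eqref{conv}. Since $|y||\nabla\psi|\le3\psi$, the part $z-\frac13y$ of $V$ contributes at most $C(1+\chi)\Psi$ in absolute value. Since $h\ge0$, we have $\psi*f\ge-C(1+\chi)\Psi$. The part $v$ is handled by \eqref{key}. Altogether,
\[
D_\tau\Psi\ge2\pi|S_\epsilon|^2-C(1+\chi)\bar\ell^3 .
\]
Integrating along the path and using \eqref{trunc}, we obtain \eqref{sqrt}.

Since $\nabla V=S+\frac13(p-1)I+\nabla z$, it follows that $\int_\sigma^\tau|\nabla V|\le C\bar\ell^{3/2}(1+\tau-\sigma)$ along every path. The exponential of the right side is thus a Lipschitz constant for the flow map from time $\tau$ back to time $\sigma$. Hence
\[
r(\sigma)^a\le\exp\big(C\bar\ell^{-1/2}(1+\tau-\sigma)\big)\,r(\tau)^a,
\]
and \eqref{dist} holds provided $C\ell_0^{-1/2}\le\frac16$.
\end{proof}

We now use the heating to bound the pressure from below.

\begin{lemma}\label{le:lower}
Assume \eqref{small} and \eqref{apriori}. For each $\xi$ there is a time $\sigma_\xi\ge0$, independent of $T$, such that $\jp{\xi}e^{-\sigma_\xi/3}\ge\frac12$ and, on the path starting from $\xi$,
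\begin{equation}\label{seed}
p(\sigma_\xi)\ge c_*\beta\qquad\text{if }\sigma_\xi\le\tau_T .
\end{equation}
Moreover,
\begin{equation}\label{hot}
p\ge\tfrac23\qquad\text{wherever }\eta^3\le\beta^2 .
\end{equation}
\end{lemma}

\begin{proof}
We first show that $S$ does not vanish for large $|y|$. Let $|y|\ge4C_0$. By the definition of $\ell$, $e^{-\tau/6}+\beta^{1/2}\le2e^{(\ell_0-\ell)/6}$. So \eqref{tail} and \eqref{etaball} give $B\le Ce^{(\ell_0-\ell)/6}|y|^{-4}$, and \eqref{Sloc} yields
\[
|S(y)-S_{R_y}(y)|\le C\ell^3e^{7(\ell_0-\ell)/48}|y|^{-7/2}\le C_*|y|^{-7/2}.
\]
On the other hand, by \eqref{pSh},
\[
\Big|S_{R_y}(y)-k(y)\int p\Big|
\le\frac{C}{|y|^4}\int_{|y'|\le|y|/4}|y'|\,p\,dy'+\frac{C}{|y|^3}\int_{|y'|\ge|y|/4}p\,dy'
\le\frac{C\log|y|}{|y|^4}.
\]
Since $|k(y)|=\sqrt6/(4\pi|y|^3)$ and $\int p\ge\frac12\int P_0$, there is $R_0\ge4C_0$, depending only on $M$, $P_0$ and $\ell_0$, such that
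\begin{equation}\label{mono}
|S(y,\tau)|\ge c_*|y|^{-3}\qquad\text{for }|y|\ge R_0 .
\end{equation}
Next, $D_\tau p\ge-C(1+\chi)p+h$. If $0\le\sigma''-\sigma'\le3$, then \eqref{z}, \eqref{chi} and the Cauchy-Schwarz inequality give, along any path,
\begin{equation}\label{heat}
p(\sigma'')\ge c\int_{\sigma'}^{\sigma''}h\ge c\beta\Big(\int_{\sigma'}^{\sigma''}|S|-\delta\Big)_+^2 .
\end{equation}

\smallskip
\noindent\underline{\textbf{Case 1:}} $\jp{\xi}\ge2eR_0$.

Define $\sigma_\xi\ge3$ by $\jp{\xi}e^{-\sigma_\xi/3}=2R_0$. On $[\sigma_\xi-3,\sigma_\xi]$ we have $2R_0\le\eta\le2eR_0$, so $R_0\le|y|\le7R_0$ by \eqref{eta}. For small $\delta$, \eqref{seed} follows from \eqref{mono} and \eqref{heat}.

\smallskip
\noindent\underline{\textbf{Case 2:}} $\jp{\xi}<2eR_0$.

By \eqref{nondeg} and continuity, there is $c_1>0$, depending only on $P_0$ and $R_0$, such that $P_0(\xi)+|S(\xi,0)|\ge2c_1$ for all such $\xi$. If $P_0(\xi)\ge c_1$, take $\sigma_\xi=0$. Otherwise $|S(\xi,0)|\ge c_1$, and we show that this persists for a fixed time.

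Let $a_1=(\ell_0+1)^{-2}$, and let $k^r=k(1-\vartheta(\cdot/r))$ for $0<r\le\frac12$. For $\tau\le1$ we have $[p]_{a_1}\le C_*$, and so $|S-k^r*p|\le C_*r^{a_1}$. Fix $r$ so that this is at most $c_1/8$. By \eqref{z} and \eqref{pSh},
\[
|V(y)-V(y')|\le C(1+\chi+|y-y'|),\qquad\|f\|_{L^1}\le C\big(1+\chi+(\gamma-1)\chi^2\big).
\]
Thus \eqref{conv} gives $|D_\tau(k^r*p)|\le C_*(1+\chi+(\gamma-1)\chi^2)$. Along the path from $\xi$ we obtain
\[
|S(\tau)|\ge\tfrac34c_1-C_*(\tau+\delta)\qquad(\tau\le1).
\]
Choose $\sigma_\xi=\min\{1,c_1/(8C_*)\}$, which is the same for all these $\xi$. For small $\delta$ we have $|S|\ge c_1/2$ on $[0,\sigma_\xi]$ and $\delta\le c_1\sigma_\xi/4$. Then \eqref{heat} gives \eqref{seed}.

\smallskip
It remains to prove \eqref{hot}. After the time $\sigma_\xi$ the pressure is positive on the path, and \eqref{peq} gives
\begin{equation}\label{recip}
D_\tau(1/p)\le\gamma_*-(1-C\chi)/p .
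\end{equation}
If $\eta^3\le\beta^2$, then $\eta<\frac12$, so $\tau>\sigma_\xi$. Moreover $e^{-(\tau-\sigma_\xi)}\le8\eta^3\le8\beta^2$. Hence
\[
\frac1p\le e^{C\delta}\Big(\gamma_*+\frac{8\beta}{c_*}\Big)\le\frac32
\]
for small $\delta$ and $\beta$.
\end{proof}

We can now close the assumption on $A_3$.

\begin{lemma}\label{le:osc}
Assume \eqref{small} and \eqref{apriori}. Then $A_3(T)\le1$.
\end{lemma}

\begin{proof}
Fix $\bar\tau\le\tau_T$, and let $\bar\ell$ and $a$ be as in Lemma \ref{le:flow}. In this proof we use the truncated weights
\[
\eta_*=e^{-(\bar\ell-\ell_0)/3},\qquad\omega=\max\{\eta,\eta_*\}^{-4},\qquad\omega_\iota=\omega+\iota e^{4\tau/3}\quad(\iota>0),
\]
and the quantity
\[
N_\iota=\sup\Big\{\frac{|p(y,\tau)-p(y',\tau)|}{\omega_\iota(y,\tau)\,|y-y'|^a}:\ 0\le\tau\le\bar\tau,\ 0<|y-y'|\le1\Big\}.
\]
It is finite, because $p$ is bounded in $W^{1,4}\subset C^{1/4}$ and $a\le\frac19$. By \eqref{eta} and \eqref{pSh},
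\begin{equation}\label{pw}
p\le C\jp{y}^{-4}\le C\omega .
\end{equation}
We also record that
\begin{equation}\label{old}
p\ge\tfrac23\qquad\text{if }\tau\le\bar\tau\text{ and }\eta<\eta_* .
\end{equation}
Indeed $\eta\ge e^{-\bar\tau/3}$, so $\eta<\eta_*$ forces $\bar\ell-\ell_0<\bar\tau$. Then $\eta_*^3=\beta^2$, and \eqref{hot} applies.

Consider two paths whose distance at a time $\tau\le\bar\tau$ is $r(\tau)\in(0,1]$. Primes indicate values on the second path. The ratio $\eta/\eta'$ is constant in time, and we label the paths so that $\eta\ge\eta'$. Then $\omega\le\omega'$. Let $\sigma_1$ be the largest $\sigma\in[0,\tau]$ at which one of the conditions
\[
\sigma=0,\qquad r(\sigma)\ge1,\qquad\omega'(\sigma)\ge16\,\omega(\sigma)
\]
holds. Then $r(\sigma_1)\le1$, and on $(\sigma_1,\tau]$ we have $r<1$ and $\omega'_\iota\le16\,\omega_\iota$.

\smallskip
\noindent\underline{\textbf{Step 1.}} We claim that
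\begin{equation}\label{entry}
|p-p'|\le C\omega\,r^a\qquad\text{at the time }\sigma_1 .
\end{equation}
This follows from \eqref{data2} if $\sigma_1=0$, and from \eqref{pw} if $r(\sigma_1)=1$. Suppose now that $r<1$ and $\omega'\ge16\omega$ at $\sigma_1$. Then $\omega=\eta^{-4}$ at $\sigma_1$, and $\eta\ge2\eta'$ at all times. By \eqref{eta}, $r\ge\eta/2-2C_0$ at all times. Hence $r\ge1$ whenever $\eta\ge C_1\triangleq4C_0+2$, and in particular $\eta(\sigma_1)<C_1$. Also $r(0)\ge\jp{\xi}-\jp{\xi'}\ge1$.

Let $\sigma_0\in[0,\sigma_1]$ be the first time at which $\eta\le C_1$. Then $r(\sigma_0)\ge1$ and $e^{(\sigma_1-\sigma_0)/3}\le C_1/\eta(\sigma_1)$. By \eqref{dist}, at the time $\sigma_1$,
\[
1\le2(C_1/\eta)^{1/2}r^a\le C\eta^{-4}r^a=C\omega\,r^a .
\]
Since $|p-p'|\le3M$, \eqref{entry} is proved.

\smallskip
\noindent\underline{\textbf{Step 2.}} On $(\sigma_1,\tau)$, equation \eqref{peq} gives
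\begin{equation}\label{diff}
\frac{d}{d\sigma}(p-p')=\big(1-\gamma_*(p+p')+(2b-\gamma)F\big)(p-p')+(2b-\gamma)p'(F-F')+h-h' .
\end{equation}
Lemma \ref{le:holder} applies with $\Lambda_0=C$ and $\Lambda=C(1+N_\iota)\omega_\iota$. Here we use the definition of $N_\iota$ and $\omega_\iota'\le16\omega_\iota$ for distances at most $1$, and \eqref{pw} for distances between $1$ and $3$. Hence
\[
|S-S'|\le C\bar\ell^2(1+N_\iota)\,\omega_\iota r^a .
\]
By \eqref{z}, \eqref{pSh}, \eqref{pw} and \eqref{betal}, we have $p'|F-F'|\le C\chi\,\omega_\iota r^a$ and
\begin{align*}
|h-h'|&\le C\beta(\bar\ell^3+\chi)\jp{y}^{-2}\big(|S-S'|+\chi\jp{y}^{-2}r^a\big)+Cb\chi^2\jp{y}^{-4}r^a\\
&\le C\big(\beta^{1/2}(1+\chi)(1+N_\iota)+(\gamma-1)\chi^2\big)\,\omega_\iota r^a .
\end{align*}
Furthermore, for almost every $\sigma$,
\[
1-\gamma_*(p+p')-\frac{d}{d\sigma}\log\omega_\iota\le-\frac13 .
\]
Indeed, if $\eta>\eta_*$, the logarithmic derivative equals $\frac43$. If $\eta<\eta_*$, it is nonnegative, and $p+p'\ge\frac43$ by \eqref{old}. Thus $\phi=|p-p'|/\omega_\iota$ satisfies
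\[
\frac{d\phi}{d\sigma}\le\Big(-\frac13+C\chi\Big)\phi+C\,\Theta\,r^a,\qquad
\Theta=\beta^{1/2}(1+\chi)(1+N_\iota)+\chi+(\gamma-1)\chi^2 .
\]

\smallskip
\noindent\underline{\textbf{Step 3.}} We integrate this inequality and use \eqref{entry}, \eqref{dist} and \eqref{chi}:
\begin{align*}
\phi(\tau)&\le Ce^{-(\tau-\sigma_1)/3}r(\sigma_1)^a+C\int_{\sigma_1}^\tau e^{-(\tau-\sigma)/3}\,\Theta\,r(\sigma)^a\,d\sigma\\
&\le Cr(\tau)^a\Big(1+\int_0^\tau e^{-(\tau-\sigma)/6}\,\Theta\,d\sigma\Big)
\le Cr(\tau)^a\big(1+\beta^{1/2}N_\iota\big).
\end{align*}
Since $\omega_\iota\le\omega'_\iota$, this bounds the quotient in the definition of $N_\iota$ for both orderings of the pair. Hence $N_\iota\le C(1+\beta^{1/2}N_\iota)$, and $N_\iota\le C$ for small $\beta$. Letting $\iota\to0$, we conclude that
\[
[p(\bar\tau)]_a\le C\eta_*^{-4}=Ce^{4(\bar\ell-\ell_0)/3}\le Ce^{-2\ell_0}e^{2\bar\ell}.
\]
This $C$ depends only on $M$, because Lemma \ref{le:lower} was used only through \eqref{hot}. The lemma follows provided $Ce^{-2\ell_0}\le1$.
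\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th1}]
Let $[0,T^*)$ be the maximal interval of existence of the solution given by Lemma \ref{le:local}. The functions $A_1$, $A_2$ and $A_3$ are continuous on this interval. For $A_3$, note that $p$ is continuous in time with values in $W^{1,4}\subset C^{1/4}$, and that the exponent $\ell^{-2}$ is continuous and at most $\frac19$. Also $A_1(0)=0$, $A_2(0)\le M$ and $A_3(0)\le Me^{-2\ell_0}\le1$ for large $\ell_0$. By Proposition \ref{prop} and continuity, \eqref{improved} and Lemmas \ref{le:basic}-\ref{le:osc} hold for all $T<T^*$.

Suppose that $T^*<\infty$. Then $\rho$ and $P$ are bounded in $L^1\cap L^\infty$ on $[0,T^*)$. By \eqref{Y}, $Y$ is bounded and $\|\nabla\ud\|_{L^2}\in L^2(0,T^*)$. By \eqref{pSh} and \eqref{kelvin}, $\|\nabla u\|_{L^\infty}\in L^2(0,T^*)$ as well. For $q\in\{2,4\}$ put $\Phi_q=\|\nabla\rho\|_{L^q}+\|\nabla P\|_{L^q}$. The differentiated transport equations and the elliptic estimate for $\cL u=\nabla P+\rho\ud$ give
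\[
\Phi_q'\le C(1+\|\nabla u\|_{L^\infty})\big(\Phi_q+\|\nabla^2u\|_{L^q}\big),\qquad
\|\nabla^2u\|_{L^q}\le C_\mu\big(\Phi_q+\|\nabla\ud\|_{L^2}\big).
\]
By Gronwall's inequality, $\Phi_2$ and $\Phi_4$ are bounded on $[0,T^*)$. By \eqref{ell}, so is $\|\nabla u\|_{H^1}$. By Lemma \ref{le:energy}, the compatibility condition holds at each time with $\|g(t)\|_{L^2}$ bounded. Lemma \ref{le:local}, applied at a time close to $T^*$, therefore extends the solution beyond $T^*$. This contradiction shows that $T^*=\infty$. Uniqueness follows from Lemma \ref{le:local}.
\end{proof}

\section{The proof of Theorem 1.2}

We keep the normalization $\nu=1$. The estimates of Section 3 now hold for all time, and in this section $C$ may depend on the data and on $\mu,\lambda,\gamma$. Conservation of energy is \eqref{energy}. The other assertions are contained in two lemmas.

\begin{lemma}
The estimates \eqref{dec1} and \eqref{dec2} hold.
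\end{lemma}

\begin{proof}
By scaling, $\|P\|_{L^q}=(1+t)^{-1+1/q}\|p\|_{L^q}$. The upper bound in \eqref{dec1} follows from \eqref{pSh}. By \eqref{mass} and \eqref{pSh}, there is a fixed ball on which the integral of $p$ is at least $\frac14\int P_0$ for all $\tau$. H\"older's inequality on this ball gives the lower bound.

By \eqref{Y} and \eqref{ell}, $Y'+C^{-1}Y\le C(1+t)^{-3}$, so $Y\le C(1+t)^{-3}$. Inserting this into \eqref{ell} and \eqref{kin}, we obtain \eqref{dec2}.
\end{proof}

\begin{lemma}
The estimates \eqref{dec3} hold. Under the additional assumptions of Theorem \ref{th2}, so does \eqref{entropy}.
\end{lemma}

\begin{proof}
Fix the path starting from $\xi$. Along it,
\begin{equation}\label{rhopath}
\rho=\rho_0(\xi)\exp\Big(-\int_0^\tau(p+F)\Big),\qquad\int_0^\infty|F|\le1 .
\end{equation}
Recall from Lemma \ref{le:lower} that $e^{\sigma_\xi}\le8\jp{\xi}^3$. For $\tau\le\sigma_\xi$ this gives $\rho\le C\jp{\xi}^{-3}\le Ce^{-\tau}$. For $\tau\ge\sigma_\xi$ we integrate $D_\tau\log p\ge1-\gamma_*p-C\chi$. Using \eqref{seed} and $p\le3M$, we find
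\[
\gamma_*\int_{\sigma_\xi}^\tau p\ge\tau-\sigma_\xi-C,\qquad\text{hence}\qquad
\rho\le C\jp{\xi}^{-3}e^{-(\tau-\sigma_\xi)/\gamma_*}\le Ce^{-\tau/\gamma_*}.
\]
This is the first estimate in \eqref{dec3}. Since $\chi\in L^1(0,\infty)$, \eqref{recip} implies $\limsup_{\tau\to\infty}1/p\le\gamma_*$, which is the second.

Under the additional assumptions, $\rho$ and $P$ are positive. The material derivative of $\log(P/\rho^\gamma)$ equals $(\gamma-1)Q/P\ge0$, which gives the lower bound in \eqref{entropy}. By \eqref{tail} and \eqref{rhopath},
\[
P\le Ce^{\tau/3}\jp{\xi}^{-4},\qquad\rho^\gamma\ge c\jp{\xi}^{-4}e^{-\gamma(3M\tau+1)}.
\]
Therefore $\log(P/\rho^\gamma)\le C(1+\tau)$. This proves the upper bound, and with it Theorem \ref{th2}.
\end{proof}

\end{document}
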